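\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SI}{\mathcal{I}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SP}{\mathcal{P}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Prym}{\operatorname{Prym}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\SParEnd}{\operatorname{SPEnd}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Families of very stable parabolic bundles]{Finiteness of families of very stable parabolic bundles over a curve}
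\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of the geometric Shafarevich conjecture for vector bundles and full flag parabolic bundles on a curve. A smooth connected complex variety admits only finitely many nonconstant holomorphic maps to the moduli space of very stable bundles of given rank and determinant, and all of them are algebraic. The proof rests on a Schwarz lemma for a Finsler metric defined by the Hitchin map.

As a consequence, the complement of the wobbly divisor has a finite group of automorphisms, and it determines the moduli space up to finitely many possibilities.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth connected complex projective curve $X$ of genus $g$, a set $D\subset X$ of $n\ge 0$ points, a rank $r\ge 2$ and a line bundle $\xi$. Given a generic full flag system of weights $\alpha$ over $D$, let $\SM=\SM(X,r,\alpha,\xi)$ be the moduli space of semistable parabolic bundles of rank $r$ and determinant $\xi$. For $n=0$ this is the moduli space of semistable vector bundles, and the degree of $\xi$ is arbitrary. Throughout the paper we assume that $\SM$ is nonempty and that
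\begin{equation}\label{eq:range}
(r-1)(2g-2+n)\ge 3 .
\end{equation}
Among the cases with $2g-2+n>0$, this leaves out only a few spaces of dimension at most $3$. For $n=0$ it says that $g\ge2$ and $(g,r)\ne(2,2)$.

Let us first recall what is known about the rigidity of these spaces. For $n=0$ and $g\ge3$, Kouvidakis and Pantev \cite{KP} computed the automorphisms of $\SM$ and showed that $\SM$ determines $X$. Alfaya and G\'omez \cite{AG} treated the parabolic case. They proved a Torelli theorem for $g\ge 4$. For $g\ge6$ they showed that all isomorphisms are compositions of pullbacks, tensor products, dualization and Hecke transformations. Their results also hold for isomorphisms between open subsets whose complements have codimension at least $3$. On the other hand, $\SM$ is rational for $n\ge1$ \cite{BY}, so nothing of the kind survives if an arbitrary divisor may be removed.

There is, however, a distinguished divisor in $\SM$. Following Drinfeld and Laumon \cite{La}, a bundle is called \emph{very stable} if it has no nonzero nilpotent Higgs field. The stable bundles with this property form a dense open subset
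$$\SU=\SU(X,r,\alpha,\xi)\subset\SM .$$
Its complement in the stable locus is the \emph{wobbly divisor}. The variety $\SU$ is central to the approach of Donagi and Pantev to the geometric Langlands correspondence \cite{DP1,DP2}; see also \cite{PPN,HH}. Our main result says that the very stable bundles are rigid in a strong sense (see Theorem \ref{thm:finite}).

\begin{theorem}\label{thm:introFinite}
Let $S$ be a smooth connected quasi-projective variety. There are only finitely many nonconstant holomorphic maps $S\to\SU$, and all of them are algebraic.
\end{theorem}

This is the analogue for bundles of the theorem of Parshin and Arakelov \cite{Pa,Ar}, conjectured by Shafarevich, that a fixed base curve carries only finitely many nonisotrivial families of smooth curves of a given genus at least $2$. Wobbly bundles take the place of singular fibres. The corresponding statement is false for abelian varieties \cite{Fa1}, so it does not follow from hyperbolicity alone. It is also far from true for stable bundles, whose moduli spaces are covered by rational curves and are even Oka manifolds \cite{ADGWX}.

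For birational maps we obtain the following statement (see Theorem \ref{thm:torelli}). Here $\SU'\subset\SM'$ denotes the very stable locus for any other data satisfying our assumptions.

\begin{theorem}\label{thm:introTorelli}
\begin{enumerate}
\item Only finitely many birational maps $\SM\dashrightarrow\SM'$ restrict to morphisms $\SU\to\SU'$. The group of holomorphic automorphisms of $\SU$ is finite.
\item Given $\SU$, there are only finitely many moduli spaces $\SM'$, up to isomorphism, such that $\SU'$ is biholomorphic to $\SU$. In particular, only finitely many marked curves of genus at least $4$ give rise to the same very stable locus.
\end{enumerate}
\end{theorem}

The main tool is a Schwarz lemma. Let $H$ be the Hitchin map. For a tangent vector $v\in T_E\SU$, put
$$F(v)=\max\big\{\,|\varphi(v)|\;:\;\varphi\in T_E^*\SU,\ |H(\varphi)|\le1\,\big\},$$
where $|\cdot|$ is a weighted norm on the Hitchin base. The maximum is finite because $E$ is very stable. Let $\Delta$ be the unit disc (see Theorem \ref{thm:schwarz} and Corollary \ref{cor:extension}).

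\begin{theorem}\label{thm:introSchwarz}
There is a constant $C$ such that $F(f'(0))\le C$ for every holomorphic map $f:\Delta\to\SU$. Consequently, $\SU$ is hyperbolically embedded in $\SM$.
\end{theorem}

The idea is the following. A general Hitchin fibre is an abelian variety, and it meets the cotangent space of a very stable bundle in finitely many points. When the bundle moves, these points move, and their velocities are given by Hamilton's equations. If Theorem \ref{thm:introSchwarz} failed, there would be arbitrarily large discs along which certain sums of these points moved with almost constant velocity. As the cotangent spaces have bounded degree, this would force a linear relation between the periods of the Hitchin fibres. The monodromy around the Hitchin discriminant rules out such a relation.

Several ingredients come from earlier work. The use of Hitchin fibres as branched covers of $\SU$ is due to Donagi and Pantev \cite{DP1}, after \cite{BNR}. Green \cite{Gr} applied Brody's lemma to complex tori. Measuring sections of abelian schemes by their Betti coordinates goes back to Mok \cite{Mo}, and Xie and Yuan \cite{XY} combined this with Brody limits in their work on the geometric Bombieri--Lang conjecture. Our description of the discriminant refines \cite[Proposition 4.1]{AG}.

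Two natural questions remain open here. We do not prove that every automorphism of $\SU$ extends to $\SM$. Nor do we prove the arithmetic version of Theorem \ref{thm:introFinite}, which would be the finiteness of the integral points of $\SU$ over number fields.

The paper is organized as follows. Section \ref{sec:hitchin} collects the properties of the Hitchin map that we need and introduces the metric $F$. In Section \ref{sec:monodromy} we prove that the monodromy of the Hitchin fibration is irreducible. The Schwarz lemma is proved in Section \ref{sec:schwarz}, and the finiteness theorem in Section \ref{sec:families}. Section \ref{sec:birational} treats birational maps, and Section \ref{sec:examples} contains some examples.

\section{Very stable bundles and the Hitchin map}\label{sec:hitchin}

A full flag parabolic bundle is a vector bundle $E$ on $X$ with a complete flag in the fibre over each point of $D$. We refer to \cite[Section 2]{AG} for weights and stability. The variety $\SM$ is normal and projective. The stable locus $\SM^s$ is smooth of dimension
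$$m=(r^2-1)(g-1)+n\,\frac{r(r-1)}2 .$$
If $n\ge1$ then $\SM^s=\SM$, because the weights are generic. If $n=0$ then $\SM\setminus\SM^s$ has codimension at least $2$, by \eqref{eq:range}.

Let $K$ be the canonical bundle of $X$. A Higgs field on $E$ is a section $\varphi$ of $\SParEnd_0(E)\otimes K(D)$. That is, $\varphi$ is traceless and its residues send each step of the flags into the next one. For stable $E$, the Higgs fields form the cotangent space $T^*_E\SM^s$. Put
$$L_k=K^k((k-1)D),\qquad W_k=H^0(X,L_k),\qquad W=\bigoplus_{k=2}^rW_k .$$
By Riemann--Roch, $\dim W=m$. The Hitchin map $H$ sends $\varphi$ to the coefficients of its characteristic polynomial. It satisfies $H(\lambda\varphi)=\lambda\cdot H(\varphi)$, where $\CC^*$ acts on $W_k$ with weight $k$. We fix norms on the $W_k$, and for $b=(s_2,\dots,s_r)$ we write $|b|=\max_k\|s_k\|^{1/k}$.

The spectral curve $X_b\subset\Tot(K(D))$ has equation
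$$w^r+s_2w^{r-2}+\dots+s_r=0 .$$
Let $\pi:X_b\to X$ be the projection, and let $W^\circ\subset W$ be the set of $b$ for which $X_b$ is smooth. We use the following standard facts. See \cite{Hi,BNR} for vector bundles, and \cite{Yo,Fa2,BR} and \cite[Lemma 3.2]{GL} for parabolic bundles.

\begin{proposition}\label{prop:hitchin}
The moduli space $\SN$ of stable parabolic Higgs bundles with determinant $\xi$ is a smooth quasi-projective variety with a symplectic form $\omega$. It contains $T^*\SM^s$ as an open subset, on which $\omega=-d\theta$ for the tautological $1$-form $\theta$. The map $H:\SN\to W$ is projective over $W^\circ$. Its fibre $A_b$ over $b\in W^\circ$ is Lagrangian, and is a torsor under the abelian variety $\Prym(X_b/X)$.
\end{proposition}

We fix a dense Zariski open subset $W'\subset W^\circ$ over which $H$ is smooth.

\begin{definition}
A stable parabolic bundle $E$ is very stable if the restriction $H_E:T_E^*\SM^s\to W$ of the Hitchin map satisfies $H_E^{-1}(0)=\{0\}$.
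\end{definition}

The map $H_E$ is given by $m$ homogeneous polynomials in $m$ variables, so $\SM^s\setminus\SU$ is the zero set of their resultant. It is a proper subset because the nilpotent cone has dimension $m$ \cite{La,BKV}. Let $p:T^*\SU\to\SU$ be the projection. The next lemma is well known; compare \cite{PPN}.

\begin{lemma}\label{lem:finiteflat}
The map $(p,H):T^*\SU\to\SU\times W$ is finite and flat.
\end{lemma}

\begin{proof}
The components of $H$ are homogeneous and their common zero set is the zero section. The graded Nakayama lemma then gives finiteness. Flatness follows because both varieties are smooth of the same dimension.
\end{proof}

Let $N$ be the degree of this map. For $v\in T_E\SU$ define
$$P_v(b,y)=\prod_{\varphi\in H_E^{-1}(b)}\big(y-\varphi(v)\big),$$
where the points of the fibre are counted with multiplicity. This is the characteristic polynomial of an element of a locally free algebra, so it is a regular function of $(v,b,y)\in T\SU\times W\times\CC$. It belongs to the finite-dimensional affine space $\SP$ of polynomials $P$ on $W\times\CC$ which are monic of degree $N$ in $y$ and satisfy
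\begin{equation}\label{eq:homog}
P(\lambda\cdot b,\lambda y)=\lambda^NP(b,y).
\end{equation}
For $P\in\SP$, let $\|P\|$ be the largest absolute value of a root of $P(b,\cdot)$ with $|b|\le1$. This function on $\SP$ is continuous and proper, and it vanishes only at $y^N$. The metric of the introduction is
$$F(v)=\|P_v\| .$$
Thus $F$ is continuous, $F(\lambda v)=|\lambda|F(v)$, and $F(v)>0$ for $v\ne0$.

From now on we fix a projective embedding of $\SM$ and use the induced Fubini--Study metric.

\begin{lemma}\label{lem:dominate}
There is a constant $c>0$ such that $F(v)\ge c\,|v|_{\FS}$ for all $v\in T\SU$.
\end{lemma}

\begin{proof}
Let $u$ be a regular function on an affine open subset $V\subset\SM$. The map $E\mapsto H(du_E)$ is regular on $V\cap\SM^s$. By normality it extends to $V$, so it is bounded on compact subsets of $V$. By homogeneity,
$$|du_E(v)|\le|H(du_E)|\,F(v)\qquad(E\in V\cap\SU).$$
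It remains to cover $\SM$ by finitely many compact subsets of affine charts, and to let $u$ run through their coordinate functions.
\end{proof}

We will also need action-angle coordinates. For $b\in W'$ and $\beta\in T_b^*W$, let $X_\beta$ be the vector field on $A_b$ defined by $\omega(X_\beta,\cdot)=H^*\beta$. These fields commute and trivialize $TA_b$. Their flows define a transitive action of $T_b^*W$ on $A_b$, whose stabilizer is a lattice $\Lambda_b\cong H_1(A_b,\ZZ)$. If $B\subset W'$ is a small ball, the choice of a holomorphic section therefore gives an identification
\begin{equation}\label{eq:angle}
H^{-1}(B)\cong T^*B/\Lambda .
\end{equation}
In particular, we can add points in the same fibre, and we regard vertical tangent vectors as covectors on $B$. We write $d_b$ for the differential in the variable $b$.

\begin{lemma}\label{lem:hamilton}
Let $Z$ be an open subset of $\CC^k$, let $t$ be one of the coordinates, and let $f:Z\to\SU$ be holomorphic. Let $\sigma:Z\times B\to T^*\SU$ be a holomorphic map with $p(\sigma(z,b))=f(z)$ and $H(\sigma(z,b))=b$. Let $\ell_\sigma(z,b)$ be the value of the covector $\sigma(z,b)$ on $\partial_tf(z)$. Then
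$$\partial_t\sigma=d_b\,\ell_\sigma .$$
\end{lemma}

\begin{proof}
The form $\sigma^*\theta$ involves only the differentials of the coordinates of $Z$, and the coefficient of $dt$ is $\ell_\sigma$. Hence $\sigma^*\omega(\partial_t,e)=d_b\ell_\sigma(e)$ for every $e\in T_bB$. On the other hand, $\partial_t\sigma$ is vertical, say $\partial_t\sigma=X_\beta$. Then $\sigma^*\omega(\partial_t,e)=\beta(dH(d\sigma(e)))=\beta(e)$.
\end{proof}

\section{Hitchin discriminant and monodromy}\label{sec:monodromy}

Condition \eqref{eq:range} says that $\deg L_r\ge2g+1$, so $L_r$ is very ample. For $r\ge3$ it also implies that $\deg L_{r-1}\ge 2g$, so $L_{r-1}$ has no base points.

Let $\SD_0\subset W$ be the closure of the set of $b$ such that $X_b$ is singular over some point of $X\setminus D$. For $x\in D$, let $\SD_x$ be the set of $b$ such that $X_b$ is singular over $x$. Then
$$W\setminus W^\circ=\SD_0\cup\bigcup_{x\in D}\SD_x .$$

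\begin{lemma}\label{lem:discriminant}
The set $\SD_0$ is irreducible and different from $W$. The set $\SD_x$ is the hyperplane on which $s_r\in H^0(L_r)$ vanishes at $x$. At a general point $b$ of any divisorial component of $W\setminus W^\circ$, the curve $X_b$ has exactly one singular point, which is a node.
\end{lemma}

\begin{proof}
Write the local equation of $X_b$ as $Q_b(z,w)=0$, where $z$ is a coordinate on $X$. Let $\SI$ be the scheme of pairs $(b,q)$, with $q=(z,w)$ lying over $X\setminus D$, such that $Q_b$, $\partial_zQ_b$ and $\partial_wQ_b$ vanish at $q$. If $r\ge3$, these are three independent affine conditions on $b$ for each $q$, since we can prescribe the value of $s_{r-1}$ and the $1$-jet of $s_r$ at $z$. If $r=2$, they force $w=0$ and impose two independent conditions on $b$. In both cases $\SI$ is smooth and irreducible of dimension $m-1$. This proves the first assertion.

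Suppose that $\SD_0$ is a divisor, and let $b\in\SD_0$ be general. Then $\SI\to\SD_0$ is \'etale at every point $(b,q)$ over $b$. So the singular scheme of $X_b$ is reduced at $q$, which means that $q$ is a node. Differentiating the equation $Q_b(q)=0$ gives
$$T_b\SD_0=\Big\{(\dot s_k)\in W\;:\;\sum_k\dot s_k(z)\,w^{r-k}=0\Big\}.$$
This hyperplane meets $W_r$ in $H^0(L_r(-z))$. Therefore it determines $z$, and it is not one of the hyperplanes $\{s_r(x)=0\}$ with $x\in D$. For $r\ge3$, its intersection with $W_{r-1}\oplus W_r$ then determines $w$. Hence $q$ is unique.

Now let $z$ be centred at $x\in D$. Then $Q_b=w^r+z\sum_ku_k(z)w^{r-k}$, where $u_k$ is a local expression for $s_k$ as a section of $L_k$. The only point over $x$ is $(0,0)$, and it is singular if and only if $u_r(0)=0$. In that case the quadratic part of $Q_b$ is
$$u_{r-1}(0)\,zw+u_r'(0)\,z^2\quad(r\ge3),\qquad\quad w^2+u_2'(0)\,z^2\quad(r=2).$$
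It is nondegenerate for general $b\in\SD_x$. Finally, the hyperplanes $\SD_x$ are distinct from each other and from $\SD_0$, so a general point of one divisorial component lies on no other component.
\end{proof}

Fix $b\in W^\circ$ and put
$$V=H_1(A_b,\QQ)=\ker\big(H_1(X_b,\QQ)\to H_1(X,\QQ)\big).$$
The intersection form $\langle\cdot,\cdot\rangle$ is nondegenerate on $V$. Let $G$ be the image of $\pi_1(W^\circ,b)$ in $\mathrm{GL}(V)$.

\begin{proposition}\label{prop:monodromy}
Every subgroup of finite index in $G$ acts irreducibly on $V\otimes\CC$.
\end{proposition}

\begin{proof}
As $W$ is simply connected, $\pi_1(W^\circ)$ is generated by meridians around the divisorial components of $W\setminus W^\circ$. By Lemma \ref{lem:discriminant} and the Picard--Lefschetz formula, a meridian acts by
\begin{equation}\label{eq:PL}
v\longmapsto v+k\langle v,\delta\rangle\delta,\qquad k\ne0 .
\end{equation}
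The vanishing cycle $\delta$ belongs to $V$, because its image in $X$ is contractible. Thus $G$ is generated by unipotent elements, and its Zariski closure is connected. It is therefore enough to prove that $G$ itself acts irreducibly.

Let $\SV_0$ and $\SV_x$ be the sets of vanishing cycles attached to $\SD_0$ and $\SD_x$, with $\SV_0=\emptyset$ if $\SD_0$ is not a divisor. Each nonempty one is a single $G$-orbit up to sign. Let $\SV$ be their union. By \eqref{eq:PL}, an invariant subspace of $V\otimes\CC$ which is not orthogonal to some $\delta\in\SV$ contains the whole orbit of $\delta$.

We first check that $V^G=0$. Passing through a given point of $\Tot(K(D))$ over $X\setminus D$ is one affine condition on $b$. So the total space of the family of spectral curves is birational to $X\times\PP^m$. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{De}, the invariant part of $H^1(X_b,\QQ)$ is $\pi^*H^1(X,\QQ)$. Hence $V^G=0$. Since $V^G$ is the orthogonal complement of $\SV$ in $V$, the set $\SV$ spans $V$.

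\emph{The case $r=2$.} The curve $X_b$ is the double cover of $X$ branched at $D$ and at the zeros of $s_2\in H^0(L_2)$. A cycle in $\SV_0$ is the preimage of an arc joining two zeros of $s_2$. A cycle in $\SV_x$ is the preimage of an arc joining a zero to $x$. If two such arcs have exactly one endpoint in common, then their preimages have odd intersection number. The group $\pi_1(W^\circ)$ permutes the zeros transitively, because $\{(s,z):s(z)=0\}$ is irreducible. Consequently, any two distinct sets among $\SV_0$ and the $\SV_x$, if nonempty, contain cycles that are not orthogonal. A nonzero invariant subspace contains one of these orbits. It then contains all of them, so it is $V\otimes\CC$.

\emph{The case $r\ge3$.} It suffices to show that $\SV_0$ spans $V$. Let $V_1\subset V$ be its orthogonal complement. It is $G$-invariant, and the meridians around $\SD_0$ act trivially on it. So the action on $V_1$ factors through $\pi_1(W\setminus\bigcup_{x\in D}\SD_x)$.

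Choose $s\in W_{r-1}$ with simple zeros, none of them in $D$. Let $b_1\in W$ have $s_{r-1}=s$ and all other coordinates zero. The curve $X_{b_1}$ has equation $w(w^{r-1}+s)=0$, so it is reduced and nodal. Let $B_1$ be a small ball around $b_1$. All the hyperplanes $\SD_x$ pass through $b_1$. It follows that
$$\pi_1(B_1\cap W^\circ)\longrightarrow\pi_1\Big(W\setminus\bigcup_{x\in D}\SD_x\Big)$$
is surjective. The group on the left acts through products of Dehn twists along the disjoint cycles that vanish at the nodes of $X_{b_1}$. Hence $G$ acts on $V_1$ by commuting unipotent transformations. If $V_1$ were nonzero, it would contain a nonzero invariant vector. Thus $V_1=0$.
\end{proof}

\begin{corollary}\label{cor:periods}
\begin{enumerate}
\item Let $B\subset W'$ be a ball, and let $e_1,\dots,e_{2m}$ be holomorphic sections of $T^*B$ forming a basis of $\Lambda$. Then they satisfy no nontrivial linear relation with constant complex coefficients.
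\item The set of $b\in W'$ for which $A_b$ is a simple abelian variety is dense.
\end{enumerate}
\end{corollary}

\begin{proof}
The constant relations form a proper subspace of $V\otimes\CC$. A relation that holds on $B$ holds on the universal cover of $W'$, by analytic continuation. So this subspace is invariant under $\pi_1(W')$, which surjects onto $\pi_1(W^\circ)$. By Proposition \ref{prop:monodromy} it is zero.

For $b$ outside a meagre set, the Mumford--Tate group of $A_b$ contains a subgroup of finite index in $G$ \cite{An}. Then $V$ has no proper nonzero Hodge substructure, so $A_b$ is simple.
\end{proof}

\section{A Schwarz lemma for very stable bundles}\label{sec:schwarz}

We fix a locally closed embedding $\SN\subset\PP^M$, and we denote by $\eta$ the restriction of the Fubini--Study form to $\SN$.

\begin{lemma}\label{lem:degree}
The integrals $\int_{T_E^*\SU}\eta^m$ are bounded independently of $E\in\SU$.
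\end{lemma}

\begin{proof}
Up to a constant, the integral is the degree of the closure of $T_E^*\SU$ in $\PP^M$. Let $Z\subset\SU$ be irreducible and closed. The closure of $T^*\SU|_Z$ in $Z\times\PP^M$ is flat over a dense open subset of $Z$. Over that subset its fibres have dimension $m$ and constant degree, and the closure of $T_E^*\SU$ is one of their components. The lemma follows by noetherian induction.
\end{proof}

Let $B$ be a ball such that the identification \eqref{eq:angle} is defined over a neighbourhood of $\overline B$ in $W'$. The real coordinates with respect to a basis $e_1,\dots,e_{2m}$ of $\Lambda$ give a smooth map
$$\kappa:T^*B\to\RR^{2m},$$
which is $\RR$-linear on the fibres. These are the Betti coordinates. We also write $\kappa$ for the induced map $H^{-1}(B)\to(\RR/\ZZ)^{2m}$. For a holomorphic section $s$ of $T^*B$ or of $T^*B/\Lambda$, define its energy by
$$\mathcal E(s)=\int_B|d(\kappa\circ s)|^2\,d\mathrm{vol},$$
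using the Euclidean metric on $B$.

\begin{lemma}\label{lem:energy}
There is a constant $C_B$ with the following property. Let $E\in\SU$, and let $Z$ be a union of connected components of $H_E^{-1}(B)$. Let $s(b)$ be the sum of the points of $Z$ over $b$, counted with multiplicity. Then $s$ is a holomorphic section of $T^*B/\Lambda$, and $\mathcal E(s)\le C_B$.
\end{lemma}

\begin{proof}
The map $Z\to B$ is finite and flat, so $s$ is continuous. Away from the branch locus, $s$ is locally a sum of at most $N$ holomorphic sections $\sigma$ with values in $T_E^*\SU$. By the Riemann extension theorem, $s$ is holomorphic.

Let $\eta_0$ be the Euclidean K\"ahler form on $B$. On the compact set $H^{-1}(\overline B)$, the derivatives of $\kappa$ and of $H$ are bounded with respect to $\eta$. Since $\eta_0=\sigma^*H^*\eta_0$, there are constants depending only on $B$ such that
$$|d(\kappa\circ\sigma)|^2\,d\mathrm{vol}\;\le\;C_1\,\sigma^*\eta\wedge\eta_0^{m-1}\;\le\;C_2\,\sigma^*\eta^m .$$
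Locally $\kappa\circ s$ is the sum of the maps $\kappa\circ\sigma$. The Cauchy--Schwarz inequality gives
$$\mathcal E(s)\le NC_2\int_{T_E^*\SU}\eta^m ,$$
and we conclude by Lemma \ref{lem:degree}.
\end{proof}

We write $\Delta_R$ for the disc of radius $R$.

\begin{theorem}\label{thm:schwarz}
There is a constant $C$ such that every holomorphic map $f:\Delta\to\SU$ satisfies
$$F(f'(t))\le\frac{C}{1-|t|^2}\qquad(t\in\Delta).$$
\end{theorem}

\begin{proof}
Using the automorphisms of the disc, it is enough to bound $F(f'(0))$. Suppose that this quantity is unbounded.

\emph{Step 1: a limit polynomial.} We apply Brody's reparametrization \cite{Br}. We may assume that each $f$ is defined near $\overline\Delta$. Let $t_0$ be a point where $(1-|t|)F(f'(t))$ attains its maximum $2R$. Replace $f$ by the map $t\mapsto f\big(t_0+t/F(f'(t_0))\big)$ on $\Delta_R$. In this way we obtain holomorphic maps $f_j:\Delta_{R_j}\to\SU$ with
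$$R_j\to\infty,\qquad F(f_j'(0))=1,\qquad F(f_j'(t))\le2 .$$
The holomorphic maps $t\mapsto P_{f_j'(t)}$ take values in a fixed compact subset of $\SP$. After passing to a subsequence, they converge locally uniformly to a bounded holomorphic map $\CC\to\SP$. By Liouville's theorem the limit is a constant $P_\infty\in\SP$. We have $\|P_\infty\|=1$, so $P_\infty\ne y^N$.

Choose a ball $B$ as in Lemma \ref{lem:energy} such that, near $\overline B$, the distinct roots of $P_\infty(b,\cdot)$ are holomorphic functions of $b$ which never coincide. Let $\ell$ be a root which is not identically zero, and let $\mu$ be its multiplicity. By \eqref{eq:homog}, $\ell(\lambda\cdot b)=\lambda\,\ell(b)$ for $\lambda$ near $1$. Hence
\begin{equation}\label{eq:nonzero}
d\ell\not\equiv0 .
\end{equation}
Choose $\varepsilon>0$ such that the other roots stay at distance more than $2\varepsilon$ from $\ell$ on $\overline B$.

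\emph{Step 2: sections moving with almost constant velocity.} Fix $R>0$, and let $j$ be large. For all $(t,b)\in\Delta_R\times B$, exactly $\mu$ of the points $\varphi\in H_{f_j(t)}^{-1}(b)$, counted with multiplicity, satisfy
$$|\varphi(f_j'(t))-\ell(b)|<\varepsilon ,$$
and none gives equality. These points therefore form an open and closed part of the finite flat cover of $\Delta_R\times B$ given by Lemma \ref{lem:finiteflat}. Summing over them, we define
$$s_j(t,b)=\sum\varphi\ \in T_b^*B/\Lambda_b,\qquad\quad \ell_j(t,b)=\sum\varphi(f_j'(t))\ \in\CC .$$
The first sum uses the group law of \eqref{eq:angle}. Both maps are continuous, and holomorphic away from the branch locus, so they are holomorphic. Moreover $\ell_j\to\mu\ell$ uniformly on $\Delta_R\times B$.

Away from the branch locus we can apply Lemma \ref{lem:hamilton} to each local sheet and add the results. By continuity,
$$\partial_ts_j=d_b\ell_j\qquad\text{on all of }\Delta_R\times B .$$
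Hence, for each $t\in\Delta_R$, the section $s_j(t,\cdot)-s_j(0,\cdot)$ is the class modulo $\Lambda$ of the holomorphic $1$-form
$$\beta_{j,t}=\int_0^td_b\ell_j(\tau,\cdot)\,d\tau .$$
By Cauchy's estimates, $\beta_{j,t}$ converges to $t\mu\,d\ell$ locally uniformly on $B$, together with its derivatives.

\emph{Step 3: a relation between the periods.} Lemma \ref{lem:energy} applies to both $s_j(t,\cdot)$ and $s_j(0,\cdot)$, so $\mathcal E(\beta_{j,t})\le4C_B$. Fatou's lemma gives
$$\mathcal E(t\mu\,d\ell)\le4C_B .$$
The constant does not depend on $R$, so this holds for every $t\in\CC$. The energy is homogeneous of degree two under real scalars. Letting $t$ tend to infinity along the real and the imaginary axes, we obtain
$$\mathcal E(d\ell)=\mathcal E(i\,d\ell)=0 .$$
Thus there are real constants $u_k$ and $v_k$ such that
$$d\ell=\sum_ku_ke_k,\qquad i\,d\ell=\sum_kv_ke_k .$$
It follows that $\sum_k(v_k-iu_k)e_k=0$. By Corollary \ref{cor:periods}(1), all the $u_k$ vanish. This contradicts \eqref{eq:nonzero}.
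\end{proof}

Recall that an open subset $U$ of a compact complex space $Z$ is \emph{hyperbolically embedded} if any two distinct points of $\overline U$ have neighbourhoods whose intersections with $U$ are at positive Kobayashi distance in $U$. We will use the following extension theorem of Kiernan \cite{Ki}; see also \cite[Section 6.3]{Ko}. Suppose that $U$ is hyperbolically embedded in $Z$, and that $S$ is the complement of a normal crossing divisor in a complex manifold $\overline S$. Then every holomorphic map $S\to U$ extends to a holomorphic map $\overline S\to Z$.

\begin{corollary}\label{cor:extension}
\begin{enumerate}
\item The variety $\SU$ is hyperbolically embedded in $\SM$. In particular, every holomorphic map $\CC\to\SU$ is constant.
\item Let $S$ be the complement of a normal crossing divisor in a smooth projective variety $\overline S$. Every holomorphic map $f:S\to\SU$ extends to a morphism $\overline f:\overline S\to\SM$.
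\item There is a constant $C'$ such that, if $\overline S$ is a curve of genus $\gamma$ and $f$ is not constant, then
$$\deg\overline f^{\,*}\mathcal O_\SM(1)\le C'\,\big(2\gamma-2+\#(\overline S\setminus S)\big).$$
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:schwarz} and Lemma \ref{lem:dominate}, the Kobayashi distance of $\SU$ is at least a positive multiple of the Fubini--Study distance. This gives (1). Part (2) follows from Kiernan's theorem and Chow's theorem.

In (3), the universal cover of $S$ is the disc, by (1). The same two estimates bound the pullback of the Fubini--Study form by a constant times the hyperbolic area form of $S$. The inequality follows from the Gauss--Bonnet formula.
\end{proof}

Part (3) is the analogue of Arakelov's inequality. It bounds the degree of a one-parameter family of generically very stable bundles in terms of the genus of the base and the number of members which are not very stable.

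\section{Families of very stable bundles}\label{sec:families}

Corollary \ref{cor:extension} shows that the families over a fixed curve are bounded. We now prove that they cannot be deformed.

\begin{lemma}\label{lem:divisor}
For every $b\in W'$, the complement of $Y_b=A_b\cap T^*\SU$ in $A_b$ contains a divisor.
\end{lemma}

\begin{proof}
Suppose that $Z=A_b\setminus Y_b$ has codimension at least $2$. Let $\gamma:\CC\to A_b$ be a nontrivial one-parameter subgroup. The points $a$ such that $a+\gamma(\CC)$ meets $Z$ form the image of $\CC\times Z$ under a holomorphic map. This image has measure zero, so some translate of $\gamma$ lies in $Y_b$. The map $p:Y_b\to\SU$ is finite by Lemma \ref{lem:finiteflat}. We obtain a nonconstant holomorphic map $\CC\to\SU$, contradicting Corollary \ref{cor:extension}.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $T$ and $S$ be smooth connected algebraic curves, and let $f:T\times S\to\SU$ be a morphism. Then $f$ factors through one of the two projections.
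\end{proposition}

\begin{proof}
Suppose not. Then there is a point $(t_0,s_0)$ where both partial derivatives of $f$ are nonzero. Let $t$ be a coordinate on a small disc around $t_0$.

Apply Theorem \ref{thm:schwarz} to the discs $f(\cdot,s)$. For fixed $t$, it shows that $F(\partial_tf(t,s))$ is bounded independently of $s\in S$. So
$$s\longmapsto P_{\partial_tf(t,s)}$$
is a bounded holomorphic map from $S$ to $\SP$. As $S$ is an algebraic curve, this map is constant. Call its value $P_t$.

By Corollary \ref{cor:periods}(2), we can choose $b_0\in W'$ such that $A=A_{b_0}$ is simple and $H_{f(t_0,s_0)}$ is \'etale over $b_0$. Near $(t_0,s_0,b_0)$ there is then a holomorphic map $\sigma(t,s,b)\in T^*_{f(t,s)}\SU$ with $H(\sigma(t,s,b))=b$. The value $\ell_\sigma(t,s,b)$ of this covector on $\partial_tf$ is a root of $P_t(b,\cdot)$. By continuity it does not depend on $s$. By Lemma \ref{lem:hamilton}, neither does $\partial_t\sigma=d_b\ell_\sigma$. Therefore
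\begin{equation}\label{eq:translate}
\sigma(t,s,b_0)=\sigma(t_0,s,b_0)+\tau(t)
\end{equation}
for a holomorphic map $\tau$ from a neighbourhood of $t_0$ to $A$. We will show that $\tau$ is constant.

Put $Y=A\cap T^*\SU$, and form the fibre product $S\times_\SU Y$ using $f(t_0,\cdot)$. Let $\Sigma$ be the normalization of its irreducible component containing the germ $s\mapsto(s,\sigma(t_0,s,b_0))$. It comes with a finite map $q:\Sigma\to S$ and a nonconstant map $a:\Sigma\to Y$. Fix $t$ near $t_0$. By \eqref{eq:translate}, the identity
$$p\big(a(c)+\tau(t)\big)=f\big(t,q(c)\big)$$
holds on a nonempty analytic open subset of $\Sigma$. Hence it holds on the Zariski open subset where $a(c)+\tau(t)\in Y$. The right hand side is defined on all of $\Sigma$, and $p:Y\to\SU$ is proper. It follows that
$$a(c)+\tau(t)\in Y\qquad\text{for every }c\in\Sigma .$$

Let $\Theta\subset A\setminus Y$ be a prime divisor, which exists by Lemma \ref{lem:divisor}. It is ample because $A$ is simple. Let $\overline a:\overline\Sigma\to A$ be the extension of $a$ to the smooth compactification of $\Sigma$. The divisors $\overline a^{\,*}(\Theta-\tau(t))$, pulled back from the translates of $\Theta$, are effective and have constant degree. We have just seen that they are supported on the finite set $\overline\Sigma\setminus\Sigma$. So there are only finitely many of them. This means that the image of $\tau$ under the homomorphism
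$$A\xrightarrow{\ \phi_\Theta\ }\Pic^0(A)\xrightarrow{\ \overline a^{\,*}\ }\Pic^0(\overline\Sigma)$$
is finite. The first arrow is the isogeny defined by $\Theta$. The second is nonzero because $a$ is not constant, and so it has finite kernel, since $A$ is simple. Thus $\tau$ is constant.

Now \eqref{eq:translate} shows that $f=p\circ\sigma$ does not depend on $t$ near $(t_0,s_0)$. This contradicts the choice of that point.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $S$ be a smooth connected quasi-projective variety. Every holomorphic map $S\to\SU$ is algebraic, and only finitely many of these maps are nonconstant.
\end{theorem}

\begin{proof}
Algebraicity follows from Corollary \ref{cor:extension}(2) and resolution of singularities.

Suppose first that $S$ is a curve, with smooth compactification $\overline S$. By Corollary \ref{cor:extension}(3), the nonconstant maps $S\to\SU$ extend to morphisms $\overline S\to\SM$ of bounded degree. The morphisms of bounded degree form a scheme of finite type. Those which are nonconstant and send $S$ into $\SU$ form a constructible subset of it. If this subset were infinite, it would contain a smooth locally closed curve $T$. The evaluation map $T\times S\to\SU$ would then factor through neither projection, contradicting Proposition \ref{prop:rigid}.

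In general, suppose that $f_1,f_2,\ldots:S\to\SU$ are distinct and nonconstant. As $\CC$ is uncountable, there are points $s,s'\in S$ such that $f_i(s)\ne f_i(s')$ for all $i$, and $f_i(s)\ne f_j(s)$ for all $i\ne j$. Take an irreducible curve in $S$ through $s$ and $s'$. On its normalization the maps $f_i$ remain distinct and nonconstant, which is impossible by the case of curves.
\end{proof}

\section{Birational geometry}\label{sec:birational}

Let $\SU'\subset\SM'=\SM(X',r',\alpha',\xi')$ be the very stable locus for a second marked curve $(X',D')$, with the same assumptions as in the introduction.

We need one more known fact. Each of our moduli spaces is a Mori dream space in the sense of \cite{HK}. For $n=0$ this holds because $\SM$ is locally factorial with Picard group $\ZZ$ \cite{DN}. For $n\ge1$ it holds because $\SM$ is smooth and of Fano type \cite{MY}. In particular, only finitely many $\QQ$-factorial projective varieties, up to isomorphism, are isomorphic to $\SM$ in codimension one \cite{HK}.

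\begin{theorem}\label{thm:torelli}
\begin{enumerate}
\item Only finitely many birational maps $\SM\dashrightarrow\SM'$ restrict to morphisms $\SU\to\SU'$. The group of holomorphic automorphisms of $\SU$ is finite.
\item Given $\SU$, the moduli spaces $\SM'$ such that $\SU'$ is biholomorphic to $\SU$ form finitely many isomorphism classes. The same is true of the corresponding marked curves $(X',D')$ of genus at least $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm:finite} with $S=\SU$.

For (2), fix a smooth projective compactification $\overline\SU$ of $\SU$ with normal crossing boundary. By Corollary \ref{cor:extension}, a biholomorphism $\Phi:\SU\to\SU'$ is an algebraic isomorphism and extends to a birational morphism
$$\overline\Phi:\overline\SU\longrightarrow\SM' .$$
Let $I(\Phi)$ be the set of components of $\overline\SU\setminus\SU$ which are not contracted by $\overline\Phi$. As $\SM'$ is normal, its prime divisors correspond to the prime divisors of $\SU$ together with the elements of $I(\Phi)$. If two biholomorphisms give the same set, then the induced birational map between their targets is an isomorphism in codimension one.

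There are finitely many possibilities for $I(\Phi)$. By the fact recalled above, each of them accounts for finitely many isomorphism classes of moduli spaces. Finally, only finitely many genera, ranks and degrees modulo the rank are compatible with the dimension of $\SU$. So the last assertion follows from the Torelli theorems of \cite{KP} for $D'=\emptyset$ and of \cite{AG} for $D'\ne\emptyset$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $X=\PP^1$, $n=5$ and $r=2$, so that equality holds in \eqref{eq:range}. For suitable weights, $\SM$ is a del Pezzo surface of degree four, and the wobbly divisor is the union of its sixteen lines \cite{DP2}. This divisor has normal crossings, so we can take $\overline\SU=\SM$ in the proof of Theorem \ref{thm:torelli}. Every biholomorphism between two such very stable loci therefore extends to an isomorphism of the surfaces. In general, Kiernan's theorem shows that a holomorphic map $\SU\to\SU'$ extends across all the points of $\SM^s$ where the wobbly divisor has normal crossings. Thus any failure to extend to $\SM^s$ occurs at the worse singularities of that divisor.

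Some divisor has to be removed for Theorem \ref{thm:finite} to hold. If $n\ge1$, then $\SM$ is smooth and rational. So any open subset whose complement has codimension at least $2$ contains infinitely many complete rational curves.

The two parts of Corollary \ref{cor:periods} are also needed, and they play different roles. Let $A$ be an abelian variety. The projection $T^*A\to H^0(A,\Omega_A^1)$ is a proper Lagrangian fibration which is finite on every cotangent space. Its periods are constant, and the Schwarz lemma fails for $A$. Now consider $\SU\times\SU$, with the product of the two Hitchin systems. The periods are still independent, and the Schwarz lemma holds. But the fibres are no longer simple, and the maps $E\mapsto(E,E_0)$ form an infinite family.

\end{document}
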